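\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\pz}{\partial_z}
\newcommand{\pzz}{\partial_{zz}}
\newcommand{\pt}{\partial_t}
\newcommand{\ps}{\partial_s}
\newcommand{\gr}{\nabla_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Local and Global Strong Solutions of the 3D Primitive Equations\\
of the Ocean in Basins without Sidewalls}
\author{Claude}
\date{Autonomous unpublished manuscript}

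\begin{document}
\maketitle

\begin{abstract}
The viscous Primitive Equations of the ocean have global strong solutions in
three dimensions when the depth of the basin is bounded below by a positive
constant. When the depth vanishes at the shore, the available theory has been
one of weak solutions.

We remove this sidewall hypothesis for basins of depth $h=d^\alpha$, where $d$
is any smooth defining function of the shoreline and the bottom is no-slip. For
every $\alpha\ge1$, which includes beaches of arbitrary slope, we construct a
unique maximal strong solution and show that it persists as long as the
dissipation per unit depth is integrable. For $\alpha\ge2$ we prove that it is
global, for data of any size. Global existence for large data when
$1\le\alpha<2$ is left open. The proof combines depth-weighted $L^4$ estimates,
based on the two dimensional pressure, with a local energy identity from which
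the pressure is absent.
\end{abstract}

\section{Introduction}

The Primitive Equations (PEs) arise from the Boussinesq system when the vertical
momentum equation is replaced by the hydrostatic balance. Most ocean circulation
models are built on them. In contrast with the Navier--Stokes equations, they
are known to be globally well posed in three dimensions. That theory is set in
basins enclosed by a vertical wall, so that the depth $h$ stays above a positive
constant. An actual sea ends in a shore, where $h=0$, and two obstacles then
appear.
\begin{itemize}
\item[1.] The basin has an edge or a cusp along the shoreline, and the equation
for the surface pressure degenerates there. The regularity theory of the
hydrostatic Stokes problem, on which even local existence rests, does not apply.
\item[2.] Global regularity holds because the unknown part of the pressure
depends on two variables only. The estimates which use this fact are governed by
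the dissipation \emph{per unit depth}, $\iint h^{-1}|\gr v|^2$. The energy
identity bounds this quantity only if $h$ is bounded below.
\end{itemize}
We consider depths vanishing to order $\alpha$ at the shore. We overcome the
first obstacle for all $\alpha\ge1$ and the second for all $\alpha\ge2$.

The following heuristic, which is not used in the proofs, explains the exponent
$2$. An eddy of size $h$ and energy $E$ has speed $(E/h^3)^{1/2}$ and lifetime
$h^2$, so it can travel a distance $(Eh)^{1/2}$. This is at most comparable with
its distance to the shore exactly when $\alpha\ge2$. Thus $\alpha=2$, which we
include, is critical for the energy, and $\alpha<2$ is supercritical.

\subsubsection*{Earlier Mathematical Results}

Weak solutions of the PEs were constructed by Lions, Temam and Wang \cite{LTW}.
The $H^2$ theory of the linear problem is due to Ziane \cite{Z}, and local strong
solutions were obtained in \cite{GMR}; see also the survey \cite{PTZ}. Cao and
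Titi \cite{CT} and Kobelkov \cite{Ko} proved global existence in cylinders.
Kukavica and Ziane \cite{KZ} treated a no-slip bottom of varying depth, and
theirs is the closest predecessor of our theorem. Topography has recently been
combined with partial thermal diffusion by Wang and Ziane \cite{WZ}. All these
results on strong solutions assume $\inf h>0$.

Without sidewalls, weak solutions were obtained by Besson and Laydi \cite{BL} in
the stationary case and by Az\'erad and Guill\'en \cite{AG} in the evolution
case. The introduction of \cite{GR} reviews this literature. More is known for
reduced models with vanishing depth, such as the vertical diffusion model
\cite{BLS} and the lake equations \cite{BM}. For the 3D PEs in such a basin we
know of no earlier construction of strong solutions, even for a short time.

Our starting point is the method by which Debussche, Glatt-Holtz, Temam and Ziane
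\cite{DGTZ}, building on \cite{KZ}, solved the stochastic PEs in a cylinder. They
estimate the two dimensional pressure explicitly to bound $v$ in $L^4$, and pass
from there to $\pz v$ and to the $H^1$ norm. The part of the solution which
obstructs this is split off as the solution of a linear problem, whose forcing
depends on the unknown but is controlled by the energy. We run the same chain of
estimates with the depth as a weight, coupling its first two steps through the
bottom stress as in \cite{KZ,HK}. The obstruction is now the motion at long
horizontal scales near the shore, and this too is handed to a linear problem.
The remaining scales are controlled by a new local energy identity, which plays
the role of Wolf's local pressure projection \cite{Wo} while respecting the
no-slip condition.

\subsubsection*{The Equations and the Basin}

Let $\M_0\subset\R^2$ be a bounded connected open set with smooth boundary;
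islands are allowed. Let $d\in C^\infty(\overline{\M_0})$ be positive in $\M_0$,
with $d=0$ and $\nabla d\ne0$ on $\partial\M_0$. For a real $\alpha\ge1$ put
\[
 h=d^\alpha,\qquad \M=\{(x,z):x\in\M_0,\ -h(x)<z<0\}.
\]
The surface is $\Gamma_i=\{z=0\}$ and the bottom is $\Gamma_b=\{z=-h\}$. We write
$\nabla,\Delta$ for the horizontal operators, $\gr,\Delta_3$ for the full ones,
and $\nabla^\perp=(-\partial_2,\partial_1)$. The horizontal velocity $v$, the
surface pressure $p=p(x,t)$ and the temperature $T$ satisfy
\begin{subequations}\label{PE}
\begin{gather}
 \pt v+u\cdot\gr v-\Delta_3v+\nabla p=G:=F-f_0v^\perp+\int_z^0\nabla T\,dz',
 \label{mom}\\
 u=(v,w),\qquad w=\int_z^0\nabla\cdot v\,dz',\qquad
 \nabla\cdot\int_{-h}^0v\,dz=0,\\
 \pt T+u\cdot\gr T-\Delta_3T=0 .
\end{gather}
\end{subequations}
Here $f_0$ is the Coriolis parameter and $F$ is a given force. We prescribe
$(v,T)=(v_0,T_0)$ at $t=0$, and
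\begin{equation}\label{BC}
 v=0\ \text{ on }\Gamma_b,\qquad \pz v=0\ \text{ on }\Gamma_i,\qquad
 \partial_nT=0\ \text{ on }\partial\M .
\end{equation}
Unequal horizontal and vertical viscosities reduce to this case by a rescaling,
which multiplies $d$ by a constant. The values of the other physical constants
play no role.

Section~\ref{s2} fixes the framework and states the main theorem. In
Section~\ref{s3} we prove local existence and a continuation criterion, and
reduce the theorem to two estimates. The first, for $v$ in $L^4$ and for $\pz v$,
occupies Section~\ref{s4}. The second, for the dissipation per unit depth, is
proved in Section~\ref{s5}, the only place where $\alpha\ge2$ is needed. The
linear theory is in the Appendix, which does not depend on
Sections~\ref{s3}--\ref{s5}.

\section{Mathematical Framework and Notation}\label{s2}

\subsection{Geometry and Elementary Inequalities}

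We use $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2(\M)$, $\|\cdot\|_0$ for
$L^2(\M_0)$, and $|g|_z(x)$ for the norm of $g(x,\cdot)$ in $L^2(-h(x),0)$.
Constants implied by $\lesssim$ depend only on the basin. Note that $h\lesssim d$
and $|\nabla^jh|\lesssim hd^{-j}$. The terrain following coordinate is
$s=1+z/h\in(0,1)$, and $\nabla'=\nabla-(1-s)\nabla h\,\pz$ is the horizontal
gradient at fixed $s$. If $g=0$ on $\Gamma_b$, then
\begin{equation}\label{poinc}
 |g|_z\le h|\pz g|_z,\qquad \sup_z|g|\le h^{1/2}|\pz g|_z ,
\end{equation}
and the Sobolev inequalities of $\R^3$ apply to $g$, after extension by zero and
even reflection. The embedding $W^{1,1}(\M_0)\subset L^2(\M_0)$, applied to
$h^{\rho+1}\int_0^1|g|\,ds$, gives for any $g$
\begin{equation}\label{aniso}
 \Big\|h^\rho\int_{-h}^0|g|\,dz\Big\|_0\lesssim
 \int_\M h^\rho\big(|\gr g|+h^{-1}|g|\big),\qquad 0\le\rho\le1 .
\end{equation}

Let $\chi_\delta$ be a cutoff equal to $0$ for $d<\delta$ and to $1$ for
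$d>2\delta$, with $|\nabla^j\chi_\delta|\lesssim\delta^{-j}$. Integrations by
parts up to the shore are justified by inserting $\chi_\delta$. In each case the
extra terms are integrals over $\{d<2\delta\}$ of an integrable function.

Put $\gamma=\nabla h/h$. Since $-\nabla\cdot\gamma=|\gamma|^2/\alpha-\alpha\Delta
d/d$, we can fix a collar $\mathcal N=\{d<d_0\}$ on which $d$ serves as a normal
coordinate and
\begin{equation}\label{concave}
 |\gamma|\simeq d^{-1},\qquad -\nabla\cdot\gamma\ge|\gamma|^2/(2\alpha).
\end{equation}
We call $\psi\in H^1(\M_0)$ \emph{admissible} if it is constant on each component
of $\partial\M_0$. On each component of $\mathcal N$ we let $\tpsi$ be $\psi$
minus that constant. Hardy's inequality in the variable $d$ gives, uniformly over
all nonincreasing weights $\mu=\mu(h)>0$,
\begin{equation}\label{hardy}
 \int_{\mathcal N}\mu\,d^{-2}|\tpsi|^2\lesssim\int_{\mathcal N}\mu|\nabla\psi|^2 .
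\end{equation}
If the right side is finite, then $\psi_\delta=\psi-(1-\chi_\delta)\tpsi$ has
compactly supported gradient and $\int\mu|\nabla(\psi_\delta-\psi)|^2\to0$.

\subsection{Abstract Form of the Equations}

Write $U=\int_{-h}^0v\,dz$ and set
\begin{gather*}
 H=\{v\in L^2(\M)^2:\nabla\cdot U=0\text{ in }\M_0\},\\
 W=\{v\in H:\pz v\in L^2,\ v=0\text{ on }\Gamma_b\},\qquad V=W\cap H^1(\M)^2 .
\end{gather*}
Because $\int h|\nabla\chi_\delta|^2$ is bounded, the extension of $U$ by zero is
divergence free in $\R^2$ for every $v\in H$. Hence $U=\nabla^\perp\psi$ with
$\psi$ admissible. The space $V$ is dense in $H$. Indeed, $v-U/h$ is a limit of
test fields of zero vertical mean, and $U/h$ is a limit of fields
$\theta(s)\nabla^\perp\psi_\delta/h$, with $\psi_\delta$ mollified and
$\theta\in C_c^\infty(0,1)$ of mean one. For $v\in V$ we have
\begin{equation}\label{cancel}
 \|u\|\lesssim\|\gr v\|,\qquad (u,\gr\theta)=0\quad\text{for all }\theta\in H^1(\M).
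\end{equation}
Let $P$ be the orthogonal projection onto $H$, and let $A$ be the positive
self-adjoint operator in $H$ given by the form $(\gr v,\gr\phi)$ on $V$.
Proposition~\ref{stokes} shows that for $v\in D(A)$
\begin{equation}\label{N}
 N(v):=\|h^{1/2}\gr^2v\|+\|h^{-1/2}\gr v\|\lesssim\|Av\| .
\end{equation}
Put $B(v,v')=u\cdot\gr v'$ and $B(v)=B(v,v)$. By \eqref{poinc},
\begin{equation}\label{Bcol}
 |B(v,v')|_z^2\lesssim h\big(|\pz v|_z^2|\nabla v'|_z^2+|\nabla v|_z^2|\pz v'|_z^2\big).
\end{equation}
Using \eqref{aniso} with $\rho=1/2$ for $|\gr v|^2$ and $|\gr v'|^2$, we deduce
\begin{equation}\label{B}
 \|B(v,v')\|^2\lesssim\|\gr v\|\,N(v)\,\|\gr v'\|\,N(v').
\end{equation}

Besides de Rham's theorem we use two classical facts; see \cite{Te}. The first is
the inequality of Ne\v cas: on a bounded Lipschitz domain, a distribution $p$ with
gradient in $H^{-1}$ lies in $L^2$, and the $L^2$ norm of $p$ minus its mean is
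bounded by a constant times the $H^{-1}$ norm of the gradient. The second is the
Lions--Magenes lemma: if $y\in L^2(0,t;W)$ and $\pt y\in L^2(0,t;W')$, then
$y\in C([0,t];H)$, and likewise for other Hilbert triples.

\begin{Def}
A \emph{strong solution} of \eqref{PE}--\eqref{BC} on $[0,t_1]$ is a pair
\begin{gather*}
 v\in L^2(0,t_1;D(A))\cap H^1(0,t_1;H)\subset C([0,t_1];V),\\
 T\in L^\infty(\M\times(0,t_1))\cap L^2(0,t_1;H^1)\cap C([0,t_1];L^2),
\end{gather*}
which takes the initial values and satisfies $\pt v+Av+PB(v)=PG$ and
$\langle\pt T,\theta\rangle+(\gr T-uT,\gr\theta)=0$ for all $\theta\in H^1(\M)$.
\end{Def}

We can now state the main result.

\begin{Thm}\label{main}
Let $\alpha\ge1$, $v_0\in V$, $T_0\in L^\infty(\M)$ and
$F\in L^2_{loc}([0,\infty);L^2(\M)^2)$.
\begin{itemize}
\item[(i)] There is a unique maximal strong solution, defined on an interval
$[0,t_*)$. The functions $h^{-1/2}\gr v$, $h^{1/2}\gr^2v$ and $h^{1/2}\nabla p$
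lie in $L^2_{loc}([0,t_*);L^2(\M))$, and \eqref{mom} holds almost everywhere. If
$\alpha>1$, then $v\in L^2_{loc}([0,t_*);H^2(\M))$.
\item[(ii)] If $t_*<\infty$, then
$\displaystyle\int_0^{t_*}\!\!\int_\M h^{-1}|\gr v|^2=\infty$.
\item[(iii)] If $\alpha\ge2$, then $t_*=\infty$.
\end{itemize}
\end{Thm}

For $1\le\alpha<2$ we do not know whether $t_*$ can be finite. By (ii), this would
require the dissipation to concentrate at the shoreline. The theorem is assembled
at the end of Section~\ref{s3} from Theorems~\ref{local}, \ref{criterion} and
Propositions~\ref{XZ}, \ref{shore}, \ref{stokes}.

\section{Local Existence and a Continuation Criterion}\label{s3}

\begin{Thm}\label{local}
Under the hypotheses of Theorem~\ref{main} there is a unique maximal strong
solution. If $t_*<\infty$, then
\begin{gather}
 \sup_{t<t_*}\|v\|^2+\int_0^{t_*}\big(\|\gr v\|^2+\|G\|^2\big)dt<\infty,
 \label{energy}\\
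 \sup_{t<t_*}\|\gr v\|^2+\int_0^{t_*}\|Av\|^2dt=\infty .\label{blow}
\end{gather}
\end{Thm}

\begin{proof}
We first solve for the temperature, given $v\in C([0,t_1];V)$. Let
$T_\infty=\|T_0\|_{L^\infty}$ and let $\pi$ be the truncation to
$[-T_\infty,T_\infty]$. For $|\Theta|\le T_\infty$, solve the linear problem
$\langle\pt T,\theta\rangle+(\gr T,\gr\theta)=(u\Theta,\gr\theta)$, $T(0)=T_0$.
The map $\Theta\mapsto\pi(T)$ is continuous in $L^2(\M\times(0,t_1))$ by dominated
convergence, and compact by the Aubin--Lions lemma on interior subdomains. So it
has a fixed point. Testing with $(\pm T-T_\infty)_+$ and using \eqref{cancel}, we
see that $|T|\le T_\infty$. We thus have a solution $T[v]$. Testing the equation
for a difference with the difference itself gives uniqueness, and also
\[
 \|\gr(T[v]-T[v'])\|_{L^2_tL^2}\lesssim T_\infty t_1^{1/2}\sup_t\|\gr(v-v')\| .
\]
Compare with $v'=0$. On bounded subsets of $C([0,t_1];V)$, both the size and the
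Lipschitz constant of $v\mapsto G\in L^2_tL^2$ are then $o(1)$ as $t_1\to0$.

Put $\|v\|_{\mathbb E}=\sup_t\|\gr v\|+\|Av\|_{L^2_tL^2}$ and
$[v]^4=\int_0^{t_1}\|\gr v\|^2\|Av\|^2dt$, so that $[v]\le\|v\|_{\mathbb E}$. By
\eqref{N} and \eqref{B}, $\|B(v,v')\|_{L^2_tL^2}\lesssim[v][v']$. Moreover
$v^0=e^{-tA}v_0$ has $[v^0]=o(1)$. Given $v^1$, evaluate $P(G-B(v))$ at
$v=v^0+v^1$, and solve the linear Stokes problem with this force and zero data.
Expanding $B$, we find that on the ball $\|v^1\|_{\mathbb E}\le r$ this map has
size at most $Cr^2+o(1)$ and Lipschitz constant at most $Cr+o(1)$. It is therefore
a contraction for small $r$ and $t_1$. Every strong solution lies in this ball
for a short time, which gives uniqueness.

The identities $\frac{d}{dt}\|T\|^2+2\|\gr T\|^2=0$ and
$\frac{d}{dt}\|v\|^2+2\|\gr v\|^2=2(G,v)$ give \eqref{energy}. If \eqref{blow}
failed, then $B(v)$ and $\pt v$ would lie in $L^2(0,t_*;L^2)$. The solution would
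extend to $[0,t_*]$ and could be restarted.
\end{proof}

The following quantities are used from now on:
\begin{gather*}
 \D=\|h^{-1/2}\gr v\|^2,\qquad \Pi=\|h^{1/2}\nabla p\|=\|h\nabla p\|_0,\\
 X=\int_\M h|v|^4,\qquad \D_X=\int_\M h|v|^2|\gr v|^2,\qquad
 Z=\|h^{1/2}\pz v\|^2,\qquad \D_Z=\|h^{1/2}\gr\pz v\|^2 .
\end{gather*}
They are finite for almost every $t<t_*$, by Proposition~\ref{stokes},
\eqref{poinc} and \eqref{aniso}. The formulas for time derivatives below are
obtained by mollification in time.

\begin{Thm}\label{criterion}
If $t_*<\infty$, then
$\sup_{t<t_*}Z+\int_0^{t_*}(\D+\D_Z+\Pi^2)\,dt=\infty$.
\end{Thm}

\begin{proof}
Suppose that this quantity is finite. Let $Y=\|h^{1/2}\gr v\|^2$. Multiplying
\eqref{mom} by $h\pt v$ gives
\[
 \tfrac12Y'+\|h^{1/2}\pt v\|^2=(G-B(v)-\nabla p,h\pt v)-(\nabla h\cdot\nabla v,\pt v).
\]
Estimate \eqref{ell} gives $N(v)^2\lesssim\|h^{1/2}(G-B(v)-\pt v)\|^2+\D$. Hence,
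for some $c>0$,
\[
 Y'+cN(v)^2\lesssim\|h^{1/2}B(v)\|^2+\D+\Pi^2+\|G\|^2 .
\]
By \eqref{Bcol}, and \eqref{aniso} with $\rho=1$,
\[
 \|h^{1/2}B(v)\|^2\lesssim\big\|h|\pz v|_z^2\big\|_0\big\|h|\nabla v|_z^2\big\|_0
 \lesssim Z^{1/2}(\D_Z+\D)^{1/2}Y^{1/2}N(v).
\]
Since $Z(\D_Z+\D)$ is integrable, the inequalities of Young and Gronwall show that
$N(v)\in L^2(0,t_*)$. Now test the equation with $Av$ and use \eqref{B}:
\[
 \frac{d}{dt}\|\gr v\|^2+\|Av\|^2\lesssim N(v)^2\|\gr v\|^2+\|G\|^2 .
\]
A second use of Gronwall's lemma contradicts \eqref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Theorem~\ref{local} and from Proposition~\ref{stokes} with
$f=G-B(v)-\pt v$. If $t_*<\infty$ and $\D\in L^1(0,t_*)$, then
Proposition~\ref{XZ} contradicts Theorem~\ref{criterion}. This proves (ii). Part
(iii) follows from (ii) and Proposition~\ref{shore}.
\end{proof}

\section{Weighted Estimates in $L^4$ and for the Vertical Gradient}\label{s4}

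\begin{Prop}\label{XZ}
Let $\alpha\ge1$, $t_*<\infty$ and $\D\in L^1(0,t_*)$. Then
\[
 \sup_{t<t_*}(X+Z)+\int_0^{t_*}(\D_X+\D_Z+\Pi^2)\,dt<\infty .
\]
\end{Prop}

\begin{proof}
The function $\Lambda=1+\D+\|G\|^2$ is integrable on $(0,t_*)$.

\medskip\noindent\textbf{\emph{The Pressure.}}
Let $\beta=\pz v|_{z=-h}$. The no-slip condition gives
$\partial_jv=\beta\,\partial_jh$ on $\Gamma_b$. Since $\pz v=0$ on $\Gamma_i$,
\begin{equation}\label{beta}
 \|\beta\|_0^2\le2\int_\M|\pz v||\pzz v|\le2\D^{1/2}\D_Z^{1/2}.
\end{equation}
We have $\nabla U=\int\nabla v\,dz$ and
$\partial_j\partial_lU=\int\partial_j\partial_lv\,dz+\beta\,\partial_jh\,\partial_lh$.
Therefore $\nabla^2U$, $\nabla U/h$ and $U/h^2$ lie in $L^2(\M_0)$, so that
$\chi_\delta U\to U$ in $H^2$ and $U\in H^2_0(\M_0)$. Integrating \eqref{mom} in
$z$, we obtain
\[
 h\nabla p=(\Delta U-\pt U)+\mathcal F,\qquad
 \mathcal F=-(1+|\nabla h|^2)\beta-\nabla\cdot\int_{-h}^0v\otimes v\,dz+\int_{-h}^0G\,dz .
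\]
Let $g\in L^2(\M_0)^2$, and write $g=\nabla q+h^{-1}\nabla^\perp\psi$ as in
Corollary~\ref{helm}. The extension of $\Delta U-\pt U$ by zero is divergence free
in $\R^2$, so this field is orthogonal to $\nabla q$. Also
$\int\nabla p\cdot\nabla^\perp\psi=\lim\int\nabla p\cdot\nabla^\perp\psi_\delta=0$,
by \eqref{hardy} with $\mu=h^{-2}$. Thus
$\int h\nabla p\cdot g=\int\mathcal F\cdot\nabla q$, and
\begin{equation}\label{Pi}
 \Pi^2\lesssim\|\mathcal F\|_0^2\lesssim\D^{1/2}\D_Z^{1/2}+\D_X+\|G\|^2 .
\end{equation}

\medskip\noindent\textbf{\emph{The $L^4$ Norm.}}
Multiplying \eqref{mom} by $h|v|^2v$ and using $|\nabla h|\lesssim1$, we find
\begin{align*}
 \tfrac14X'+\D_X&\lesssim\int_\M|v|^3|\nabla v|+\int_\M|v|^5
 +\Pi\Big\|\int_{-h}^0|v|^3dz\Big\|_0+\int_\M h|G||v|^3\\
 &=:J_1+J_2+J_3+J_4 .
\end{align*}
The form of $J_3$ is where we use that $p$ does not depend on $z$. By
\eqref{poinc} and Sobolev's inequality,
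$\|h^{-3/2}v\|+\|h^{-1/2}v\|_{L^6}\lesssim\D^{1/2}$. H\"older's inequality then
gives $\|h^{-1}v\|_{L^3}+\|h^{-3/4}v\|_{L^4}\lesssim\D^{1/2}$. In the same way
$\Xi=h^{1/2}|v|^2$ satisfies $\|\Xi\|=X^{1/2}$ and
$\|\Xi\|_{L^6}\lesssim\D_X^{1/2}$. Using \eqref{aniso} with $\rho=0$ for $J_3$, we
get
\begin{align*}
 J_1&\le\D_X^{1/2}X^{1/4}\|h^{-3/4}v\|_{L^4}\lesssim\D_X^{1/2}X^{1/4}\D^{1/2},\\
 J_2&\le\|h^{-1}v\|_{L^3}\|\Xi\|\,\|\Xi\|_{L^6}\lesssim\D^{1/2}X^{1/2}\D_X^{1/2},\\
 J_3&\lesssim\Pi\int_\M|v|^2\big(|\gr v|+h^{-1}|v|\big)\lesssim\Pi X^{1/2}\D^{1/2},\\
 J_4&\lesssim\|G\|\,\|\Xi\|_{L^3}^{3/2}\lesssim\|G\|X^{3/8}\D_X^{3/8}.
\end{align*}
Young's inequality yields
\begin{equation}\label{X}
 X'+\D_X\lesssim\Pi X^{1/2}\D^{1/2}+\Lambda(1+X).
\end{equation}

\medskip\noindent\textbf{\emph{The Vertical Gradient.}}
Multiply \eqref{mom} by $-h\pzz v$. For the horizontal viscosity we integrate the
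identity
\[
 \partial_j^2v\cdot\pzz v-|\partial_j\pz v|^2
 =\partial_j(\partial_jv\cdot\pzz v)-\pz(\partial_jv\cdot\partial_j\pz v)
\]
against $\varrho=h\chi_\delta$. The bottom contributes
$\int\varrho\,\partial_jh\,\beta\cdot\partial_j\beta$, and so
\[
 \int_\M\varrho\,\Delta v\cdot\pzz v=\int_\M\varrho|\nabla\pz v|^2
 -\int_\M(\nabla\varrho\cdot\nabla v)\cdot\pzz v
 -\frac12\int_{\M_0}\nabla\cdot(\varrho\nabla h)|\beta|^2 .
\]
This holds for smooth $v$ satisfying \eqref{BC}, and by density for $v$ locally in
$H^2$. As $\nabla\varrho$ and $\nabla\cdot(\varrho\nabla h)$ are bounded uniformly
in $\delta$, the last two terms are $O(\D^{1/2}\D_Z^{1/2})$.

The pressure contributes $\int_{\M_0}h\nabla p\cdot\beta$, which is at most
$\Pi\|\beta\|_0$. The horizontal advection and the force contribute
$O((\D_X^{1/2}+\|G\|)\D_Z^{1/2})$. Finally $w=0$ on $\Gamma_i\cup\Gamma_b$, so
\[
 \int_\M hw\,\pz v\cdot\pzz v=\frac12\int_\M h(\nabla\cdot v)|\pz v|^2
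 =-\frac12\int_\M v\cdot\nabla\big(h|\pz v|^2\big),
\]
and this is $O(\D_X^{1/2}(\D_Z+\D)^{1/2})$. With \eqref{beta} and \eqref{Pi} we
arrive at
\begin{equation}\label{Zest}
 Z'+\D_Z\le C_1(\D_X+\Lambda).
\end{equation}

Add $2C_1$ times \eqref{X} to \eqref{Zest}. By \eqref{Pi},
$\Pi^2\lesssim\D_X+\D_Z+\Lambda$, so the pressure term can be absorbed:
\[
 (2C_1X+Z)'+\tfrac12(C_1\D_X+\D_Z)\lesssim\Lambda(1+X).
\]
Gronwall's lemma and \eqref{Pi} complete the proof.
\end{proof}

\section{Estimates for the Dissipation near the Shore}\label{s5}

\begin{Prop}\label{shore}
If $\alpha\ge2$ and $t_*<\infty$, then $\D\in L^1(0,t_*)$.
\end{Prop}

One would like to test the equation with $v/h$, but this field is not in $V$. A
corrector must restore the constraint and vanish on the bottom. It must also
depend symmetrically on $v$, for otherwise the term with $\pt v$ is not an exact
derivative. We construct such correctors locally. They are smoothing in $x$, so
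the errors they create involve mainly a horizontally smooth part $y$ of $v$, and
$y$ solves a linear problem.

Take a Whitney covering of $\M_0$ by discs $Q_i$, $i\ge1$, each meeting a bounded
number of the others. On $Q_i$ the function $d$ is comparable with the radius
$\ell_i$, and $h$ with a constant $h_i$. Choose $\eta_i\in C_c^\infty(Q_i)$ with
$\sum\eta_i^2=1$ and $|\nabla^j\eta_i|\lesssim\ell_i^{-j}$. Let $\|\cdot\|_i$ be
the $L^2$ norm on the water column under $Q_i$. For a sequence $c_i$, we write
$c_i^*$ for the sum of the $c_j$ over all discs linked to $Q_i$ by a bounded
number of overlaps. This number is absolute but may grow from line to line. Set
\[
 e_i=\|v\|_i,\qquad g_i=\|\gr v\|_i,\qquad
 \vartheta_i=\frac{h_i}{\ell_i}+\frac{h_i^{1/2}}{\ell_i}\sup_{t<t_*}e_i(t).
\]
Then $e_i\lesssim h_ig_i$. The sequence $\vartheta_i$ is bounded, by
\eqref{energy} and because $\alpha\ge2$.

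In the coordinates $(x,s)$ we have $u\cdot\gr=v\cdot\nabla'+\sigma\ps$, with
$\sigma=-h^{-1}\nabla'\cdot\int_0^shv\,ds'$. Hence
\begin{equation}\label{sigma}
 |(B(v),\Phi)|\le\int_\M|v|^2|\nabla'\Phi|+\int_\M|v||\sigma||\ps\Phi|,\qquad
 |\sigma|\lesssim(s/h)^{1/2}|\gr v|_z .
\end{equation}

\subsection{The Horizontally Smooth Part}

For planar fields $\phi$ put
\[
 \C\phi=(\operatorname{curl}\phi,\ h^{-1}\nabla\cdot(h\phi)),\qquad
 \C_0\phi=(\operatorname{curl}\phi,\ \nabla\cdot\phi).
\]
Adjoints are taken in $L^2(\R^2)$, so that $\C_0^*\C_0=-\Delta$. Fix $i$ and
$0<r\le\ell_i$. Let $a=\eta_ih^{1/2}$ and $\mathcal G=(r^{-2}-\Delta)^{-1}$ on
$\R^2$, and define
\[
 L_i^r=h^{-1}(a\C)^*\mathcal G(a\C).
\]
If $\nabla\cdot(h\phi)=0$, then
$hL_i^r\phi=-\nabla^\perp(a\mathcal G(a\operatorname{curl}\phi))$. Thus $L_i^r$
preserves this constraint.

The operator $E=a\C-\C_0a$ is multiplication by a matrix. Expanding the product
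gives $L_i^r=\eta_i^2-K_i^r$, where
\begin{equation}\label{Kdef}
 hK_i^r=r^{-2}a\mathcal Ga-a\C_0^*\mathcal GE-E^*\mathcal G\C_0a-E^*\mathcal GE=J^*n_rJ .
\end{equation}
Here $J\phi=(a\phi,\ell_iE\phi)$ is multiplication by a matrix supported in $Q_i$,
with $|\nabla^jJ|\lesssim h_i^{1/2}\ell_i^{-j}$. The Fourier multiplier $n_r$ has
a Hermitian symbol with $|n_r(\xi)|\lesssim(1+r|\xi|)^{-1}$. Its kernel is built
from the Bessel kernel and its gradient, and has first absolute moment $O(r)$.

We let these operators act on functions on $\M$ at each fixed $s$. For $0<\eps<1$
define
\[
 S_1=\sum_iK_i^{\eps\ell_i}=I-\sum_iL_i^{\eps\ell_i},\qquad S=S_1^3,\qquad y=Sv .
\]
Constants implied by $\lesssim$ do not depend on $\eps$.

\begin{Lem}\label{S}
The operator $S$ is self-adjoint in $L^2(\M)$, commutes with $\ps$, and maps $H$
into $H$ and $W$ into $V$. Moreover
\begin{gather}
 \|S\phi\|_i\lesssim\|\phi\|_i^*,\qquad
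 \sum_{j\le3}\ell_i^j\|\nabla'^jS\phi\|_i\le C_\eps\|\phi\|_i^*,\label{S1}\\
 \|\phi-S\phi\|_i\lesssim\eps\big(\|\phi\|_i^*+\ell_i\|\nabla'\phi\|_i^*\big),\qquad
 \|[\pz,S]\phi\|_i\lesssim\eps\|\pz\phi\|_i^* .\label{S2}
\end{gather}
\end{Lem}

\begin{proof}
The measure on $\M$ is $h\,dx\,ds$, so \eqref{Kdef} shows that $S_1$ is
self-adjoint. It commutes with $\ps$ and with $\int_0^1ds$, and therefore
preserves $H$. By the bound on $n_r$, it is bounded uniformly in $\eps$ and gains
one horizontal derivative. This gives \eqref{S1}.

From $\|\mathcal G\|\le r^2$ and $\|\nabla\mathcal G\|\le r$ we get
$\|L_i^r\phi\|\lesssim r(\|\nabla'\phi\|_i+\ell_i^{-1}\|\phi\|_i)$. This gives the
first bound in \eqref{S2}, since $I-S=(I+S_1+S_1^2)(I-S_1)$. On $Q_i$ the function
$h^{-1}$ has Lipschitz constant $O(1/(h_i\ell_i))$. By the moment bound,
$[h^{-1},K_i^{\eps\ell_i}]$ has norm $O(\eps/h_i)$. As
$[\pz,S]=[h^{-1},S]h\pz$, the second bound follows. Finally, if $\phi=0$ on
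$\Gamma_b$, then so is $S\phi$, and \eqref{S1} and \eqref{poinc} give
\begin{equation}\label{S3}
 \|\nabla S\phi\|_i\le C_\eps(h_i/\ell_i)\|\pz\phi\|_i^* .
\end{equation}
Hence $S$ maps $W$ into $V$.
\end{proof}

\begin{Lem}\label{yeq}
For almost every $t$ there is $R\in L^2(\M)^2$ such that
\[
 (\pt y,\phi)+(\pz y,\pz\phi)=(R,\pz\phi)\quad\text{for all }\phi\in W,\qquad
 \|R\|_i\lesssim r_i^*,
\]
where $r_i=h_i\|G\|_i+(\eps+C_\eps\vartheta_i)g_i$.
\end{Lem}

\begin{proof}
Test the equation for $v$ with $S\phi$. The left side above is then equal to
\[
 (G-B(v),S\phi)-(\nabla v,\nabla S\phi)+([\pz,S]v,\pz\phi)-(\pz v,[\pz,S]\phi).
\]
We estimate this expression for any $\phi$ which vanishes on $\Gamma_b$, without
the constraint. By \eqref{S1} for $\ps\phi$, and the embedding
$H^2(Q_i)\subset L^\infty(Q_i)$,
\[
 \sup_{x\in Q_i}\Big(\|\ps S\phi\|_{L^2(0,1)}+\ell_i\sup_s|\nabla'S\phi|\Big)
 \le C_\eps\frac{h_i^{1/2}}{\ell_i}\|\pz\phi\|_i^* .
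\]
So the $i$-th column contributes to \eqref{sigma} at most
\[
 C_\eps\frac{h_i^{1/2}}{\ell_i}\Big(\frac{e_i^2}{\ell_i}+e_ig_i\Big)\|\pz\phi\|_i^*
 \le C_\eps\vartheta_ig_i\|\pz\phi\|_i^* .
\]
The other terms are bounded by \eqref{S1}--\eqref{S3}. In all, the expression is
$O(\sum_ir_i\|\pz\phi\|_i^*)$. Since $\pz\phi$ is an arbitrary element of
$L^2(\M)^2$, the Riesz theorem provides $R$. Taking $\pz\phi$ supported in one
column gives the local bound.
\end{proof}

\subsection{A Local Energy Identity without Pressure}

The field $L_i^{\ell_i}v$ lies in $V$ and depends symmetrically on $v$. However,
$K_i^{\ell_i}$ just fails to map $L^2_x$ into $L^\infty_x$, which the term with
$\sigma$ in \eqref{sigma} would require. We repair this by averaging in $s$
outside a bottom layer whose thickness depends on the horizontal frequency.

Let $\theta$ be continuous, equal to $0$ on $[0,\frac12]$ and to $1$ on
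$[1,\infty)$, and linear in between. Put $\theta_n(s)=\theta(2^ns)$. For $j\ge1$,
the functions $\varphi_j=\theta_j$ and $\varphi_n=\theta_n-\theta_{n-1}$, $n>j$,
form a partition of unity on $(0,1)$. In the manner of Cl\'ement's
quasi-interpolant \cite{Cl}, define
\[
 M_jf=\sum_{n\ge j}c_n\varphi_n,\qquad
 c_n=\int_0^1\varphi_nf\,ds\Big/\int_0^1\varphi_n\,ds .
\]
This is a self-adjoint contraction of $L^2(0,1)$ which preserves the mean. The
function $M_jf$ is constant for $s\ge2^{-j}$. On $I_n=[2^{-n-1},2^{-n}]$,
$n\ge j$, its slope is $2^{n+1}(c_n-c_{n+1})$. Also $|c_j|\lesssim\|f\|_{L^2}$,
and $|c_n|\lesssim2^{n/2}\|f\|_{L^2(I_n\cup I_{n-1})}$ for $n>j$. Summing over
$n$, we get, with norms in $L^2(0,1)$,
\begin{equation}\label{M}
 \|s^{3/2}\ps M_jf\|\lesssim2^{-j/2}\|f\|,\qquad
 \|\ps M_jf\|\lesssim2^{j/2}\|f\|+\|f/s\|\lesssim2^{j/2}\|\ps f\| .
\end{equation}
The last step is Hardy's inequality and assumes $f(0)=0$. In that case
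$M_jf(0)=0$ as well.

Let $j(\xi)$ be the integer with $2^{j-1}\le1+\ell_i|\xi|<2^j$. Define $\K_i$ as
$K_i^{\ell_i}$ in \eqref{Kdef}, but with the symbol $n_{\ell_i}(\xi)$ replaced by
the operator valued symbol $n_{\ell_i}(\xi)M_{j(\xi)}$. Then $\K_i$ is
self-adjoint in $L^2(\M)$ and does not depend on $\eps$. Set
$\Phi_i=\eta_i^2v-\K_iv$.

\begin{Lem}\label{locen}
We have $\Phi_i\in V$, $\|\Phi_i\|\lesssim e_i$, $\|\pz\K_iv\|\lesssim g_i$, and
\begin{gather}
 \Big|\frac12\frac{d}{dt}(v,\Phi_i)+\|\eta_i\gr v\|^2\Big|
 \lesssim g_i\big(\vartheta_ig_i+h_i\|G\|_i+\|\pz\K_iv\|\big),\label{LE}\\
 \|\K_iv\|\lesssim\|y\|_i+\eps e_i^*,\qquad
 \|\pz\K_iv\|^2\lesssim g_i\big(\|\pz y\|_i+\eps g_i^*\big).\label{Klow}
\end{gather}
\end{Lem}

\begin{proof}
Let $\|\cdot\|_\flat$ be the norm of $L^2(\R^2\times(0,1),dx\,ds)$, and let $\Omega$
be the multiplier with symbol $(1+\ell_i|\xi|)^{-1}$. Note that
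$\|J\phi\|_\flat\lesssim\|\phi\|_i$. Plancherel's theorem and \eqref{M} give
\begin{equation}\label{K1}
 \|\K_iv\|\lesssim\|\Omega Jv\|_\flat,\qquad
 \|\nabla'\K_iv\|\lesssim\frac{e_i}{\ell_i},\qquad
 \|\pz\K_iv\|\lesssim h_i^{-1}\|\Omega^{1/2}J\ps v\|_\flat\lesssim g_i .
\end{equation}
By Fourier inversion, \eqref{M} and the Cauchy--Schwarz inequality,
\begin{equation}\label{K2}
 \sup_x\|s^{3/2}\ps\K_iv\|_{L^2(0,1)}
 \lesssim h_i^{-1/2}\int_{\R^2}
 \frac{\|\widehat{Jv}(\xi)\|_{L^2(0,1)}}{(1+\ell_i|\xi|)^{3/2}}\,d\xi
 \lesssim\frac{e_i}{h_i^{1/2}\ell_i}.
\end{equation}
Thus $\Phi_i$ is in $H^1$, is supported in the $i$-th column and vanishes on
$\Gamma_b$. Since each $M_j$ preserves the mean,
$\int_0^1\Phi_i\,ds=L_i^{\ell_i}\int_0^1v\,ds$. Hence $\Phi_i\in V$.

Test the equation with $\Phi_i$. By symmetry,
$(\pt v,\Phi_i)=\frac12\frac{d}{dt}(v,\Phi_i)$. By \eqref{K1},
\[
 (\gr v,\gr\Phi_i)=\|\eta_i\gr v\|^2-(\pz v,\pz\K_iv)+O\big((h_i/\ell_i)g_i^2\big),
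\]
and $|(G,\Phi_i)|\lesssim h_i\|G\|_ig_i$.

We turn to the nonlinear term. On the column,
$\|v\|_{L^4}^2\lesssim e_i^{1/2}(g_i+e_i/\ell_i)^{3/2}\lesssim h_i^{1/2}g_i^2$.
Therefore $(B(v),\eta_i^2v)=-\frac12\int|v|^2v\cdot\nabla\eta_i^2$ and
$\int|v|^2|\nabla'\K_iv|$ are both $O(h_i^{1/2}\ell_i^{-1}e_ig_i^2)$. For the
remaining term of \eqref{sigma} we use \eqref{K2} and
$\|v/s\|_{L^2(0,1)}\lesssim h^{1/2}|\pz v|_z$:
\begin{align*}
 \int_\M|v||\sigma||\ps\K_iv|
 &\lesssim\int_{Q_i}h^{1/2}|\gr v|_z\,\|v/s\|_{L^2(0,1)}
 \|s^{3/2}\ps\K_iv\|_{L^2(0,1)}\,dx\\
 &\lesssim h_i^{1/2}\ell_i^{-1}e_ig_i^2 .
\end{align*}
This proves \eqref{LE}.

If $\|f\|_\flat=1$, then $\Psi=h^{-1}J^*\Omega f$ is supported in the column and
$\|\Psi\|+\ell_i\|\nabla'\Psi\|\lesssim1$. Write
$(\phi,\Psi)=(S\phi,\Psi)+(\phi,\Psi-S\Psi)$ and use \eqref{S2}. By duality,
\[
 \|\Omega J\phi\|_\flat\lesssim\|S\phi\|_i+\eps\|\phi\|_i^* .
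\]
We apply this to $\phi=v$ and $\phi=\ps v$. Then \eqref{Klow} follows from
\eqref{K1} and $\|\Omega^{1/2}f\|_\flat^2\le\|f\|_\flat\|\Omega f\|_\flat$.
\end{proof}

The next lemma is immediate if $\alpha>2$. For $\alpha=2$ it says that no energy
accumulates at the shoreline.

\begin{Lem}\label{noconc}
We have $\vartheta_i\to0$ as $i\to\infty$.
\end{Lem}

\begin{proof}
Since $h_i/\ell_i\to0$, it is enough to show that $\sup_{t<t_*}\|\eta_iv\|\to0$.
By \eqref{LE}, $|\frac{d}{dt}(v,\Phi_i)|\le C(g_i^2+\|G\|_i^2)$ with $C$
independent of $i$. The time integrals of the right side are summable in $i$ by
\eqref{energy}, and $e_i(0)\to0$. Hence $\sup_{t<t_*}|(v,\Phi_i)|\to0$.

By Lemma~\ref{yeq} and \eqref{energy}, $y\in L^2(0,t_*;W)$ and
$\pt y\in L^2(0,t_*;W')$. So $y$ extends continuously to $[0,t_*]$ with values in
$H$. Its range is compact, whence $\sup_t\|y\|_i\to0$. Now
$\|\eta_iv\|^2=(v,\Phi_i)+(v,\K_iv)$, and \eqref{Klow} gives
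\[
 \limsup_{i\to\infty}\,\sup_{t<t_*}\|\eta_iv\|^2\lesssim\eps\sup_{t<t_*}\|v\|^2 .
\]
The left side does not depend on $\eps$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shore} (conclusion)]
Fix $t_1<t_*$. Keep $v$ on $[0,t_1]$, and redefine it as $e^{tA}v_0$ for $t<0$ and
as $e^{-(t-t_1)A}v(t_1)$ for $t>t_1$. Put $G=2Av$ for $t<0$ and $G=0$ for $t>t_1$.
Then $v\in L^2(\R;D(A))\cap H^1(\R;H)$ and
\[
 \pt v+Av+\mathbf 1_{(0,t_1)}PB(v)=PG,\qquad
 \int_\R\big(\|\gr v\|^2+\|G\|^2\big)dt\le E_0,
\]
with $E_0$ independent of $t_1$. Lemmas~\ref{yeq} and \ref{locen} hold on all of
$\R$ with the same $\vartheta_i$, because the supremum of $e_i$ entered only
through the nonlinear term. Define
\[
 I=\int_\R\D\,dt,\qquad I_y=\int_\R\|h^{-1/2}\pz y\|^2dt,\qquad
 I_\vartheta=\sum_i\frac{\vartheta_i^2}{h_i}\int_\R g_i^2\,dt .
\]
These are finite by \eqref{N}.

Integrate \eqref{LE} over $\R$, divide by $h_i$ and sum over $i$. The
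Cauchy--Schwarz inequality and \eqref{Klow} give
\[
 I\lesssim I_\vartheta+E_0+\sum_ih_i^{-1}\int_\R\|\pz\K_iv\|^2dt
 \lesssim I_\vartheta+E_0+I^{1/2}(I_y+\eps^2I)^{1/2}.
\]
On the other hand, Proposition~\ref{vert} and Lemma~\ref{yeq} give
\[
 I_y\lesssim\int_\R\|h^{-1/2}R\|^2dt\lesssim E_0+\eps^2I+C_\eps I_\vartheta .
\]
Hence $I\lesssim E_0+\eps^2I+C_\eps I_\vartheta$. We fix $\eps$ small and obtain
$I\le C(E_0+I_\vartheta)$. By Lemma~\ref{noconc} there is $i_0$, independent of
$t_1$, such that the terms of $CI_\vartheta$ with $i>i_0$ add up to at most $I/2$.
The finitely many other terms are bounded by a multiple of $E_0$. So
$\int_0^{t_1}\D\,dt\le I$ is bounded independently of $t_1$.
\end{proof}

\section{Appendix: Linear Results}

\subsection{A Degenerate Elliptic Equation}

For a smooth nonvanishing complex function $k=k(h)$ on $(0,\infty)$, put
$\zeta=-hk'/k-1$. Let $\chi$ be a smooth cutoff supported in the collar
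$\mathcal N$ and equal to $1$ near the shore.

\begin{Lem}\label{coerc}
Let $m=(h+\delta)^{-j}$ with $\delta>0$ and $j\in\{1,2\}$, and let $\mu=m|k|$.
Assume that $|\zeta|\le2$ and $j^2+(\im\zeta)^2\le1+2\re\zeta$. If $\psi$ is
admissible and $\int|k||\nabla\psi|^2<\infty$, then
\[
 \re\int k\nabla\psi\cdot\nabla\Big(\chi^2\frac\mu k\overline{\tpsi}\Big)
 \ge c\int\chi^2\mu\Big(|\nabla\psi|^2+\frac{|\tpsi|^2}{d^2}\Big)
 -C_\chi\int|k||\nabla\psi|^2 .
\]
The constants are independent of $k$ and $\delta$, and $c\in(0,1)$ is also
independent of $\chi$.
\end{Lem}

\begin{proof}
The hypothesis gives $\re\zeta\ge0$, so $|k|$ is decreasing and \eqref{hardy}
applies to it. All terms containing $\nabla\chi$ are therefore bounded by the last
integral. It remains to bound
$\re\int k\nabla\Psi\cdot\nabla(\mu\overline\Psi/k)$ from below, for
$\Psi=\chi\tpsi$. With $a=jh/(h+\delta)\in[0,j]$ we have
\[
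 k\nabla(\mu/k)=\mu(-a+\ii\im\zeta)\gamma,\qquad
 \nabla\mu=-\mu(a+1+\re\zeta)\gamma .
\]
Add $0=-\frac12\int\nabla\cdot(\mu\gamma|\Psi|^2)$ and use \eqref{concave}. The
integrand is then at least $\mu$ times
\[
 |\nabla\Psi|^2-q|\gamma||\Psi||\nabla\Psi|
 +\Big(\frac{a+1+\re\zeta}{2}+\frac1{4\alpha}\Big)|\gamma|^2|\Psi|^2,
 \qquad q^2=(a+1)^2+(\im\zeta)^2 .
\]
By hypothesis $q^2\le2(a+1+\re\zeta)$. So this expression is at least
$(|\nabla\Psi|-\frac q2|\gamma||\Psi|)^2+\frac1{4\alpha}|\gamma|^2|\Psi|^2$. Since
$q\le4$ and $|\gamma|\simeq1/d$, the lemma follows.
\end{proof}

\begin{Cor}\label{weighted}
Assume that $|\zeta|^2\le2\re\zeta$. If $\psi$ is admissible and
$\nabla\cdot(k(\nabla\psi-g))=0$ in $\M_0$, then, uniformly in $k$,
\[
 \int h^{-1}|k||\nabla\psi|^2\lesssim\int h^{-1}|k||g|^2+\int|k||\nabla\psi|^2 .
\]
\end{Cor}

\begin{proof}
We may assume that the right side is finite. Lemma~\ref{coerc} applies with $j=1$.
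By \eqref{hardy}, $\chi^2(\mu/k)\overline{\tpsi}$ is a limit of compactly
supported functions in the norm $(\int|k||\nabla\cdot|^2)^{1/2}$, so we can test
the equation with it. Use the Cauchy--Schwarz inequality on the term with $g$, and
let $\delta\to0$.
\end{proof}

\begin{Cor}\label{helm}
Every $g\in L^2(\M_0)^2$ can be written as $\nabla q+h^{-1}\nabla^\perp\psi$, with
$q\in H^1(\M_0)$, $\psi$ admissible, and
$\|\nabla q\|_0+\|h^{-1}\nabla\psi\|_0\lesssim\|g\|_0$.
\end{Cor}

\begin{proof}
Let $\psi$ minimize $\int h|g-h^{-1}\nabla^\perp\psi|^2$ among admissible
functions. Then $\int h^{-1}|\nabla\psi|^2\le\int h|g|^2$. The field
$g-h^{-1}\nabla^\perp\psi$ is orthogonal to all divergence free test fields, so it
is a gradient. Apply Corollary~\ref{weighted} with $k=1/h$, for which $\zeta=0$.
\end{proof}

\subsection{The Vertical Diffusion Problem}

\begin{Prop}\label{vert}
Let $y\in H^1(\R;H)\cap L^2(\R;W)$ satisfy
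$(\pt y,\phi)+(\pz y,\pz\phi)=(R,\pz\phi)$ for all $\phi\in W$. Then
\[
 \int_\R\|h^{-1/2}\pz y\|^2dt\lesssim\int_\R\|h^{-1/2}R\|^2dt .
\]
\end{Prop}

\begin{proof}
Take the Fourier transform in time, keeping the same letters, and fix the
frequency $\tau$. For functions of $z\in(-h,0)$ which vanish at $-h$, set
\[
 Q(f,\phi)=\int_{-h}^0(\ii\tau f\phi+\pz f\,\pz\phi)\,dz,\qquad
 |f|_\tau^2=|\tau||f|_z^2+|\pz f|_z^2\le\sqrt2\,|Q(f,\bar f)| .
\]
For each $x$, let $y_0$ and $b$ solve $Q(y_0,\phi)=\int R\,\pz\phi\,dz$ and
$Q(b,\phi)=\int\phi\,dz$ for all such $\phi$. Put $\kappa=\int b\,dz$ and
$k=1/\kappa$. Then
\begin{equation}\label{cols}
 |y_0|_\tau\lesssim|R|_z,\qquad |b|_\tau^2\lesssim|\kappa|,\qquad
 |k|\,\Big|\int\phi\,dz\Big|^2=|k||Q(b,\phi)|^2\lesssim|\phi|_\tau^2 .
\end{equation}
Write $\int y\,dz=\nabla^\perp\psi$ and $\int y_0\,dz=g^\perp$. Testing with
fields of zero vertical mean shows that
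\begin{equation}\label{yrep}
 y=y_0+bk\,(\nabla\psi-g)^\perp .
\end{equation}
Testing with fields whose vertical integral is $\nabla^\perp\varphi$,
$\varphi\in C_c^\infty(\M_0)$, then gives $\nabla\cdot(k(\nabla\psi-g))=0$.
Testing with $\bar y$ and using \eqref{cols} gives
$\int|k||\nabla\psi|^2\lesssim\|R\|^2$. Also $|k||g|^2\lesssim|R|_z^2$.

We check the hypothesis of Corollary~\ref{weighted}. Let
$\lambda_n=(n+\frac12)^2\pi^2$, $c_n=2/\lambda_n$ and $\omega=\ii\tau h^2$.
Expanding $b$ in the functions $\cos(\lambda_n^{1/2}z/h)$ gives
\[
 \kappa=h^3\Sigma(\omega),\qquad
 \Sigma(\omega)=\sum_{n\ge0}\frac{c_n}{\lambda_n+\omega},\qquad
 \zeta=2+\frac{2\omega\Sigma'}{\Sigma}.
\]
Since $\omega$ is imaginary,
\[
 |\Sigma+\omega\Sigma'|\le\sum_n\frac{c_n\lambda_n}{|\lambda_n+\omega|^2}=\re\Sigma,
 \qquad
 |\omega\Sigma'|\le\sum_n\frac{c_n|\omega|}{|\lambda_n+\omega|^2}=|\im\Sigma| .
\]
Thus $|\zeta|^2+|\zeta-2|^2\le4$, that is, $|\zeta|^2\le2\re\zeta$. The corollary
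now gives $\int h^{-1}|k||\nabla\psi|^2\lesssim\|h^{-1/2}R\|^2$, uniformly in
$\tau$. By \eqref{cols} and \eqref{yrep},
$|\pz y|_z^2\lesssim|R|_z^2+|k||\nabla\psi|^2$. Plancherel's theorem concludes the
proof.
\end{proof}

\subsection{The Hydrostatic Stokes Problem}

\begin{Prop}\label{stokes}
Let $\alpha\ge1$ and $f\in L^2(\M)^2$, and let $v\in D(A)$ solve $Av=Pf$. Then $v$
is $H^2$ away from the shoreline, $\pz v=0$ on $\Gamma_i$, and
$-\Delta_3v+\nabla p=f$ for some $p\in H^1_{loc}(\M_0)$. Moreover
\begin{equation}\label{ell}
 \|h^\rho\gr^2v\|+\|h^\rho\nabla p\|\lesssim\|h^\rho f\|+\|h^{\rho-1}\gr v\|,
 \qquad\rho\in\{0,\tfrac12\},
\end{equation}
and $\|h^{-1/2}\gr v\|\lesssim\|f\|$. If $\alpha>1$, then
$\|h^{-1}\gr v\|\lesssim\|f\|$.
\end{Prop}

\begin{proof}
Testing with $v$ gives $\|\gr v\|\lesssim\|f\|$.

\medskip\noindent\textbf{\emph{Regularity on a Column.}}
Consider $H^1$ fields $\phi$ which vanish on $\Gamma_b$ and near the shoreline.
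The functional $(\gr v,\gr\phi)-(f,\phi)$ vanishes when $\int\phi\,dz$ is
divergence free. By the theorems of de Rham and Ne\v cas there is
$p\in L^2_{loc}(\M_0)$ with
\begin{equation}\label{weakp}
 (\gr v,\gr\phi)=(f,\phi)+\int_{\M_0}p\,\nabla\cdot\int_{-h}^0\phi\,dz .
\end{equation}
Take the column under a disc of center $x_0$ and radius $ch(x_0)$, with $c$ small,
and dilate it by $1/h(x_0)$. The new depth is bounded above and below and has
bounded derivatives, uniformly in $x_0$. On this column we subtract from $p$ its
mean, so that its $L^2$ norm is controlled by those of $\gr v$ and $f$.

We use Nirenberg's method. Let $\partial^t$ be a horizontal difference quotient at
fixed $s$, let $\eta(x)$ be a cutoff, and take
$\phi=h^{-1}\partial^{-t}(\eta^2\partial^t(hv))$ in \eqref{weakp}. Since
$\nabla\cdot U=0$, the pressure term equals
$\int p\,\partial^{-t}(2\eta\nabla\eta\cdot\partial^tU)$, and Young's inequality
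absorbs it. This bounds $\nabla'\gr v$ in $L^2$ on a smaller column. The equation
now reads
\[
 h^{-2}\big(1+(1-s)^2|\nabla h|^2\big)\ps^2v=\nabla p+f_1,
\]
with $f_1$ bounded in $L^2$. Integrating against a bump function of $s$ bounds
$\nabla p$, and then $\ps^2v$. The condition on $\Gamma_i$ follows from
\eqref{weakp}. Undo the dilation, multiply by $h(x_0)^\rho$, and sum the squares
over a covering with bounded overlap. This gives \eqref{ell}.

\medskip\noindent\textbf{\emph{The Case $\alpha>1$.}}
Let $b=(h^2-z^2)/2$ and $k=3/h^3$, so that $\zeta=2$. We have
$\int b\,dz=|\pz b|_z^2=1/k$ and $\int\pz v\,\pz b\,dz=U=\nabla^\perp\psi$. In
particular $k|\nabla\psi|^2\le|\pz v|_z^2$. With $m=(h+\delta)^{-2}$, put
\[
 \phi=m\chi^2v+kb\,\tpsi\,\nabla^\perp(m\chi^2),\qquad
 \mathcal I=\int_{\M_0}m\chi^2\big(|\gr v|_z^2+kd^{-2}|\tpsi|^2\big).
\]
By \eqref{hardy}, $\mathcal I$ is finite. Also
$\int\phi\,dz=\nabla^\perp(m\chi^2\tpsi)$, and
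\[
 (\pz v,\pz\phi)=\int m\chi^2\big(|\pz v|_z^2-k|\nabla\psi|^2\big)
 +\int k\nabla\psi\cdot\nabla(m\chi^2\tpsi).
\]
The first integrand is nonnegative, and Lemma~\ref{coerc} with $j=2$ applies to
the second integral. Next, $|\nabla^lm|\lesssim md^{-l}$ and
$|\nabla^l(kb)|\lesssim h^{-1}d^{-l}$. Apart from terms containing derivatives of
$\chi$, we therefore have
\[
 |\nabla\phi-m\chi^2\nabla v|_z+d^{-1}|\phi|_z
 \lesssim\frac hd\,m\chi^2\big(|\pz v|_z+k^{1/2}d^{-1}|\tpsi|\big).
\]
Thus $\phi\in V$. Since $mh^2\le1$, we get
$\|\phi\|^2\lesssim\mathcal I+C_\chi\|f\|^2$, and
\[
 (f,\phi)=(\gr v,\gr\phi)\ge
 \Big(c-C\sup_{\operatorname{supp}\chi}\frac hd\Big)\mathcal I-C_\chi\|f\|^2 .
\]
As $h/d\to0$ at the shore, we can choose $\chi$ so that the bracket is at least
$c/2$. Then $\mathcal I\lesssim\|f\|^2$, and we let $\delta\to0$.

\medskip\noindent\textbf{\emph{The Case $\alpha=1$.}}
Now $\M$ is a Lipschitz domain and $\gr p=(\Delta_3v+f,0)\in H^{-1}(\M)$. So we may
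normalize $p$ to have $\|p\|\lesssim\|f\|$, and \eqref{weakp} extends to all $H^1$
fields vanishing on $\Gamma_b$.

We first gain a derivative along the level lines of $h$. The flow $\mathsf X_t$ of
$\nabla^\perp h$ preserves area, $h$, and each component of $\partial\M_0$. Hence
$\mathsf R_tv=(\nabla\mathsf X_t)^{-1}v(\mathsf X_t(x),z)$ defines a group on $V$,
and $\mathsf R_tv$ has stream function $\psi\circ\mathsf X_t$. For $\phi\in V$ and
small $t$, a change of variables gives
\[
 (\gr(\mathsf R_tv-v),\gr\phi)=(f,\mathsf R_{-t}\phi-\phi)+O(|t|\,\|\gr v\|\|\gr\phi\|).
\]
Therefore $\|\gr(\mathsf R_tv-v)\|\lesssim|t|\,\|f\|$. By \eqref{poinc},
$\int h^{-3}|\nabla(\psi\circ\mathsf X_t-\psi)|^2\lesssim t^2\|f\|^2$. The function
$\psi\circ\mathsf X_t-\psi$ vanishes on $\partial\M_0$. We apply \eqref{hardy} in
the collar and Poincar\'e's inequality elsewhere, divide by $t^2$, and let
$t\to0$. Since $\nabla^\perp h\cdot\nabla\psi=-U\cdot\nabla h$, the result is
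\begin{equation}\label{flux}
 \|h^{-5/2}U\cdot\nabla h\|_0\lesssim\|f\| .
\end{equation}

Take $\phi=mv$ in \eqref{weakp}, with $m=(h+\delta)^{-1}$, and put $g=m^{1/2}v$.
By \eqref{flux} and $\|v/h\|\lesssim\|f\|$,
\begin{equation}\label{last}
 \|\gr g\|^2-\int_\M\frac{|\nabla h|^2|g|^2}{4(h+\delta)^2}
 =(f,mv)-\int_{\M_0}m^2p\,U\cdot\nabla h\lesssim\|f\|^2 .
\end{equation}
Expanding $\|\nabla g-g\otimes\nabla h/(2h)\|^2\ge0$ gives Hardy's inequality with
its sharp constant,
\[
 \int_\M\frac{|\nabla h|^2|g|^2}{4h^2}\le\|\nabla g\|^2+\int_\M\frac{\Delta h}{2h}|g|^2
 \le\|\nabla g\|^2+C\|v/h\|^2 .
\]
So the horizontal viscosity alone absorbs the negative term in \eqref{last},
whatever the slope, and $\|\pz g\|\lesssim\|f\|$. By \eqref{poinc},
$\|g/h\|\lesssim\|f\|$. Returning to \eqref{last}, we get
$\|\gr g\|\lesssim\|f\|$. Hence $\|m^{1/2}\gr v\|\lesssim\|f\|$, and we let
$\delta\to0$.
\end{proof}

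\end{document}
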